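\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ze}{\zeta}
\newcommand{\vphi}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Formal duality in cyclic groups without field descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that a cyclic group of order $N$ contains a primitive
formally dual pair only when $N=1$ or $N=4$. Using the field descent method,
Malikiosis proved this for $N=p^aq^b$, up to finitely many exceptions for each
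pair of primes. By separate arguments he also settled $N=p^2q^2$, and the orders
exactly divisible by a self-conjugate prime. We give a short elementary proof of
all three results, and remove the exceptions: the conjecture holds whenever $N$
has at most two distinct prime factors. The main tool is a lemma on the
multiplicities of the roots of a polynomial modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

In a numerical study of the ground states of the Gaussian core model, Cohn,
Kumar and Sch\"urmann \cite{CKS} found pairs of periodic sets whose pair sums
are related as those of a lattice and its dual are related by Poisson summation.
They called such sets \emph{formally dual}. Cohn, Kumar, Reiher and Sch\"urmann
\cite{CKRS} reduced their classification to a problem on finite Abelian groups,
in which periodic subsets of the line correspond to the cyclic groups $\ZZ_N$.

Put $\ze_N=e^{2\pi i/N}$. The \emph{mask polynomial} and the \emph{weight
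enumerator} of $A\subseteq\ZZ_N=\{0,\dotsc,N-1\}$ are
\[
A(X)=\sum_{x\in A}X^x,\qquad
\nu_A(y)=\#\{(x,x')\in A\times A: x-x'\equiv y\bmod N\}.
\]

\begin{defn}
Nonempty sets $S,T\subseteq\ZZ_N$ form a \emph{formally dual pair} if
\begin{equation}\label{dual}
\abs{S(\ze_N^y)}^2=\frac{\abs{S}^2}{\abs{T}}\,\nu_T(y)
\qquad\text{for all }y\in\ZZ_N.
\end{equation}
The pair is \emph{primitive} if neither set lies in a coset of a proper subgroup.
\end{defn}

The trivial group contains such a pair, and so does $\ZZ_4$, namely the TITO
configuration $S=T=\{0,1\}$. Up to translation, there are no others in these two
groups.

\begin{conj}[\cite{CKRS}]\label{conj}
If $\ZZ_N$ contains a primitive formally dual pair, then $N=1$ or $N=4$.
\end{conj}

The case $N=p^2$ was settled in \cite{CKRS}, prime powers by Sch\"uler
\cite{Schueler} and Xia \cite{Xia}, and square-free orders in \cite{Xia}.
Malikiosis \cite{Mal} then proved the conjecture in the following cases, where
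$p$ and $q$ are distinct primes:
\begin{enumerate}
\item $N=p^2q^2$ \cite[Proposition 7.7]{Mal};
\item $N=p^aq^b$, with at most finitely many exceptions for each pair $(p,q)$
\cite[Theorem 7.3]{Mal};
\item $N=pm$, where $p\nmid m$ and $-1$ is a power of $p$ modulo $m$
\cite[Theorem 8.3]{Mal}.
\end{enumerate}
His proof of (1) is a long case analysis that uses the structure of vanishing
sums of roots of unity. His proof of (2) rests on Schmidt's field descent method
\cite{Schmidt}; after additional work it leaves $290$ orders undecided with
$p,q<10^3$. His proof of (3) uses the decomposition of primes in cyclotomic
fields. Li, Pott and Sch\"uler \cite{LPS} later obtained further nonexistence
results for general Abelian groups.

We prove two theorems. The first contains (1) and (2), and the second
contains (3).

\begin{thm}\label{main}
Conjecture \ref{conj} holds for every $N$ with at most two distinct prime factors.
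\end{thm}

\begin{thm}\label{selfconj}
Let $N=p^am$, where $p$ is a prime, $a\geq1$, $p\nmid m$, and $-1$ is a power of
$p$ modulo $m$. If $p$ is odd or $a=1$, then $\ZZ_N$ contains no primitive
formally dual pair.
\end{thm}

Both come from Lemma \ref{key}, which allows us to divide a polynomial by $p$ at
the cost of passing from $\ZZ_M$ to $\ZZ_{M/p}$. One application gives Theorem
\ref{selfconj}. Repeated application shows that, in a primitive pair, every odd
prime power dividing $\abs{T}$ is at most $\sqrt{\abs{T}}$. This immediately
gives Theorem \ref{main} for odd $N$, and for $N=2^aq^b$ we add a count of odd
differences. The proofs of (1)--(3) need only Fourier inversion and the textbook
properties of cyclotomic polynomials. A prime ideal appears just once, in the
known case $N=2^a$, on which (1)--(3) do not depend. To our knowledge, Theorem
\ref{main} has not been proved before without exceptions.

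Lemma \ref{key} is an elementary variant of Turyn's self-conjugacy argument
\cite{Turyn} combined with Ma's lemma \cite{Ma}. The usual form of that argument
asks that $p^2$ divide the squared moduli of the character sums. For odd $p$ we
need only one factor $p$, and this is what permits the iteration. Ma's lemma was
applied to formally dual pairs in \cite[Theorem 5.1]{LPS}, and we claim no
novelty for the statement of Theorem \ref{selfconj}. Reduction of the mask
polynomial modulo $p$ already occurs in the proof of (3) in \cite{Mal}. Our
Proposition \ref{congruence} takes the place of the congruences obtained in
\cite{CKRS,Schueler,Mal} by summing the differences in a residue class. The
standard facts in Lemma \ref{rational} and Proposition \ref{basic} go back to the
same three papers, and are proved again here.

Section \ref{background} collects the preliminaries, and Section \ref{polynomial}
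contains the lemma and its iteration. These are applied to formally dual pairs
in Section \ref{structure}. Theorem \ref{main} is proved in Sections
\ref{oneprime} and \ref{twoprimes}, and Theorem \ref{selfconj} in Section
\ref{moreprimes}.

\section{Number theoretic preliminaries}\label{background}

\subsection{Notation}
We write $\mu$ and $\vphi$ for the functions of M\"obius and Euler, $v_p$ for the
$p$-adic valuation on $\QQ$, and $\ZZ_N^\star$ for the units of $\ZZ_N$. For
$f\in\ZZ[X]$ and $M\geq1$, write
\[
f(X)f(X^{-1})\equiv\sum_{x\in\ZZ_M}c_xX^x \bmod (X^M-1),\qquad c_x\in\ZZ.
\]
Fourier inversion gives
\begin{equation}\label{inversion}
Mc_x=\sum_{\ze^M=1}\abs{f(\ze)}^2\ze^{-x}.
\end{equation}
If $f$ is the mask polynomial of $A\subseteq\ZZ_M$, then $c_x=\nu_A(x)$.

\subsection{Cyclotomic polynomials}
The minimal polynomial $\Phi_d$ of $\ze_d$ is monic with integer coefficients.
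Its roots are the roots of unity of order $d$, and their sum is $\mu(d)$. If $p$
is a prime, $a\geq1$ and $p\nmid d$, then $\Phi_{p^a}(1)=1$ and
\begin{equation}\label{Phimodp}
\Phi_{p^ad}(X)=\frac{\Phi_d(X^{p^a})}{\Phi_d(X^{p^{a-1}})}
\equiv\Phi_d(X)^{\vphi(p^a)}\bmod p.
\end{equation}

\begin{defn}
A polynomial $f\in\ZZ[X]$ is \emph{$M$-rational} if $\abs{f(\ze)}^2\in\QQ$
whenever $\ze^M=1$.
\end{defn}

\begin{lemma}\label{rational}
Let $f$ be $M$-rational and let $\ze$ have order $d\mid M$. Then
$\abs{f(\ze)}^2$ is an integer depending only on $d$, and
\begin{equation}\label{Phidivides}
\Phi_d(X)\ \text{ divides }\ f(X)f(X^{-1})-\abs{f(\ze)}^2
\ \text{ in }\ZZ[X,X^{-1}].
\end{equation}
Moreover,
\begin{equation}\label{moebius}
Mc_1=\sum_{d\mid M}\mu(d)\abs{f(\ze_d)}^2.
\end{equation}
\end{lemma}

\begin{proof}
The number $\abs{f(\ze)}^2=f(\ze)f(\ze^{-1})$ is a rational algebraic integer,
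hence an integer. The Laurent polynomial in \eqref{Phidivides} therefore has
integer coefficients and vanishes at $\ze$. So it is divisible by $\Phi_d$, and
vanishes at every root of unity of order $d$. To get \eqref{moebius}, put $x=1$
in \eqref{inversion} and group the roots of unity by their order.
\end{proof}

\section{The polynomial method modulo $p$}\label{polynomial}

\begin{lemma}\label{key}
Let $M=p^am$, where $p$ is a prime, $a\geq1$, $p\nmid m$, and $-1$ is a power of
$p$ modulo $m$. Assume that $p$ is odd or $a=1$. If $f\in\ZZ[X]$ satisfies
$\abs{f(\ze)}^2\in p\ZZ$ whenever $\ze^M=1$, then
\[
f(X)\equiv p\,g(X)\bmod (X^{M/p}-1)\qquad\text{for some }g\in\ZZ[X].
\]
\end{lemma}

\begin{proof}
Let $\bar f\in\FF_p[X]$ be the reduction of $f$. We have to show that $\bar f$ is
divisible by $X^{M/p}-1=(X^m-1)^{p^{a-1}}$, and we may assume $\bar f\neq0$.
Let $r(\omega)$ be the order of vanishing of $\bar f$ at
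$\omega\in\overline{\FF}_p$. Since $X^m-1$ has simple roots, it suffices to prove
that $r(\omega)\geq p^{a-1}$ whenever $\omega^m=1$.

Such an $\omega$ is a root of $\Phi_d$ for some $d\mid m$. By \eqref{Phidivides}
for $\ze=\ze_{p^ad}$, together with \eqref{Phimodp} and the hypothesis,
$\Phi_d^{\vphi(p^a)}$ divides $\bar f(X)\bar f(X^{-1})$ in $\FF_p[X,X^{-1}]$.
Hence
\[
r(\omega)+r(\omega^{-1})\geq(p-1)p^{a-1}.
\]
The Frobenius automorphism fixes the coefficients of $\bar f$, and one of its
powers sends $\omega$ to $\omega^{-1}$. Thus $r(\omega)=r(\omega^{-1})$, and so
$r(\omega)\geq\lceil(p-1)p^{a-1}/2\rceil$. This is at least $p^{a-1}$ if $p$ is
odd or $a=1$.
\end{proof}

When $m=1$ the condition on $-1$ holds automatically, and the lemma can be
iterated.

\begin{prop}\label{congruence}
Let $p$ be an odd prime and $0\leq k<a$. If $f$ is $p^a$-rational and
$p^k\mid f(1)$, then
\[
f(1)^2\equiv\abs{f(\ze_p)}^2\bmod p^{a+k}.
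\]
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=0$ is \eqref{moebius} with $M=p^a$.

Let $k\geq1$, so that $p\mid f(1)$ and $a\geq2$. If $\ze$ has order $p^i$ with
$1\leq i\leq a$, then putting $X=1$ in \eqref{Phidivides} gives
$\abs{f(\ze)}^2\equiv f(1)^2\equiv0\bmod p$, and the same is true for $\ze=1$.
By Lemma \ref{key} with $m=1$, there is $g\in\ZZ[X]$ such that $f(\ze)=pg(\ze)$
whenever $\ze^{p^{a-1}}=1$, in particular for $\ze=1$ and $\ze=\ze_p$. So $g$ is
$p^{a-1}$-rational and $p^{k-1}\mid g(1)$. By induction,
\[
g(1)^2\equiv\abs{g(\ze_p)}^2\bmod p^{a+k-2},
\]
and it remains to multiply by $p^2$.
\end{proof}

\section{The structure of formally dual pairs}\label{structure}

\begin{prop}\label{basic}
Let $S,T\subseteq\ZZ_N$ be a formally dual pair.
\begin{enumerate}
\item[(a)] We have $N=\abs{S}\abs{T}$, and \eqref{dual} also holds with $S$ and
$T$ interchanged.
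\item[(b)] Both $S(X)$ and $T(X)$ are $N$-rational, and both $\nu_S$ and $\nu_T$
are constant on $\ZZ_N^\star$.
\item[(c)] If $p$ is a prime factor of $N$ and $v_p(\abs{S})\geq v_p(\abs{T})$,
then $\abs{S(\ze)}^2\in p\ZZ$ whenever $\ze^N=1$.
\item[(d)] If the pair is primitive, then $\nu_S(y)<\abs{S}$ and
$\nu_T(y)<\abs{T}$ for all $y\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{inversion} and \eqref{dual},
\[
N\nu_S(x)=\frac{\abs{S}^2}{\abs{T}}\sum_{y\in\ZZ_N}\nu_T(y)\ze_N^{-xy}
=\frac{\abs{S}^2}{\abs{T}}\abs{T(\ze_N^x)}^2.
\]
Taking $x=0$ gives $N=\abs{S}\abs{T}$, and substituting this back gives the rest
of (a). Part (b) follows from \eqref{dual}, part (a) and Lemma \ref{rational}.
In (c) we have $v_p(\abs{S}^2/\abs{T})\geq v_p(\abs{S})\geq1$, so the integers
$\abs{S(\ze)}^2$ are divisible by $p$ by \eqref{dual}.

For (d), note that $\nu_T(y)\leq\abs{T}$ always. If equality holds for some
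$y\neq0$, then $\abs{S(\ze_N^y)}=\abs{S}$, so all the numbers $\ze_N^{xy}$ with
$x\in S$ are equal. Then $S$ lies in a coset of the proper subgroup
$\{x\in\ZZ_N:xy=0\}$. The claim for $\nu_S$ follows by symmetry.
\end{proof}

The next restriction holds for any number of prime factors of $N$.

\begin{prop}\label{size}
Let $S,T\subseteq\ZZ_N$ be a primitive formally dual pair, let $p$ be an odd prime
factor of $\abs{T}$, and put $t=v_p(\abs{T})$. Then $p^{2t}\leq\abs{T}$.
\end{prop}

\begin{proof}
Put $s=v_p(\abs{S})$, so that $v_p(N)=s+t>s$. Apply Proposition \ref{congruence}
to $S(X)$ with $a=s+t$ and $k=s$. It shows that $p^{2s+t}$ divides
\[
\abs{S}^2-\abs{S(\ze_p)}^2
=\frac{\abs{S}^2}{\abs{T}}\bigl(\abs{T}-\nu_T(N/p)\bigr).
\]
As $v_p(\abs{S}^2/\abs{T})=2s-t$, the integer $\abs{T}-\nu_T(N/p)$ is divisible
by $p^{2t}$. It is at most $\abs{T}$, and it is positive by Proposition
\ref{basic}(d).
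\end{proof}

\section{Prime power orders}\label{oneprime}

In this section and the next, we suppose that $S,T\subseteq\ZZ_N$ is a primitive
formally dual pair with $N\neq1,4$, and derive a contradiction. Note that
$\abs{T}>1$ by primitivity.

\begin{proof}[Proof of Theorem \ref{main} for $N=p^a$]
If $p$ is odd, then $\abs{T}=p^t$ with $t\geq1$, contrary to Proposition
\ref{size}.

Let $p=2$. We may assume $\abs{S}=2^s\geq\abs{T}=2^t$. Since $(s,t)$ is neither
$(0,0)$ nor $(1,1)$, we have $2s-t\geq2$, so $4$ divides
$S(\ze_N)\overline{S(\ze_N)}$ by \eqref{dual}. The ideal $2\ZZ[\ze_N]$ is a power
of a single prime ideal, namely $(1-\ze_N)$; see \cite{Washington}. This prime is
fixed by complex conjugation, so $S(\ze_N)$ and $\overline{S(\ze_N)}$ have the
same valuation at it. Hence $S(\ze_N)\in2\ZZ[\ze_N]$.

In the $\ZZ$-basis $\{\ze_N^x:0\leq x<N/2\}$, the coordinates of $S(\ze_N)$ are
$\mathbf 1_S(x)-\mathbf 1_S(x+N/2)$, where $\mathbf 1_S$ is the indicator
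function of $S$. They are even and lie in $\{0,\pm1\}$, so they vanish. Thus
$\nu_S(N/2)=\abs{S}$, contrary to Proposition \ref{basic}(d).
\end{proof}

\section{Orders with two prime factors}\label{twoprimes}

\begin{proof}[Proof of Theorem \ref{main} for odd $N=p^aq^b$]
Write $\abs{T}=p^tq^u$. Since $\abs{T}>1$, the two factors are unequal, say
$p^t>q^u$. Then $t\geq1$ and $p^{2t}>\abs{T}$, contrary to Proposition
\ref{size}.
\end{proof}

For even $N$ we count the differences that are units, as in
\cite[Lemmas 4.8 and 7.1]{Mal}, but taking parity into account.

\begin{proof}[Proof of Theorem \ref{main} for $N=2^aq^b$, with $q$ odd and $a,b\geq1$]
Let $A$ be $S$ or $T$. By primitivity, $A$ has both even and odd elements. If
every even element were congruent modulo $q$ to every odd element, then $A$ would
lie in a single class modulo $q$, which primitivity forbids. So some difference of
elements of $A$ is a unit, and $\nu_A(1)\geq1$ by Proposition \ref{basic}(b).

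On the other hand, units are odd, and at most $\abs{A}^2/2$ ordered pairs of
elements of $A$ have an odd difference. Hence
$\vphi(N)\nu_A(1)\leq\abs{A}^2/2$. Since $\abs{S}\abs{T}=N$ and
$\vphi(N)=\frac N2(1-\frac1q)\geq\frac N3$, we obtain
\begin{equation}\label{small}
1\leq\nu_S(1)\nu_T(1)\leq\frac{N^2}{4\vphi(N)^2}\leq\frac94<q.
\end{equation}
We may assume $v_q(\abs{S})\geq v_q(\abs{T})$. We show that $q\mid\nu_S(1)$,
which contradicts \eqref{small}.

If $b=1$, then $q$ divides $\abs{S}$ but not $\abs{T}$. The claim follows from
$\abs{T}^2\nu_S(1)=\abs{S}\,\abs{T(\ze_N)}^2$, as $\abs{T(\ze_N)}^2$ is an
integer.

Let $b\geq2$. The square-free divisors of $N$ are $1,2,q,2q$, and $-\ze_q$ has
order $2q$, so \eqref{moebius} reads
\[
N\nu_S(1)=\bigl(S(1)^2-\abs{S(\ze_q)}^2\bigr)
-\bigl(S(-1)^2-\abs{S(-\ze_q)}^2\bigr).
\]
Both $S(X)$ and $S(-X)$ are $q^b$-rational, because $2q^b\mid N$. Their values at
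$X=1$ are divisible by $q$, by Proposition \ref{basic}(c). Proposition
\ref{congruence} with $k=1$ now shows that $q^{b+1}$ divides both brackets. Since
$v_q(N)=b$, we get $q\mid\nu_S(1)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{More than two prime factors}\label{moreprimes}

\begin{proof}[Proof of Theorem \ref{selfconj}]
Let $S,T\subseteq\ZZ_N$ be a primitive formally dual pair, labelled so that
$v_p(\abs{S})\geq v_p(\abs{T})$. By Proposition \ref{basic}(c), Lemma \ref{key}
applies to $S(X)$ with $M=N$. It says that the number of elements of $S$ in each
residue class modulo $N/p$ is divisible by $p$. Each class has exactly $p$
elements in $\ZZ_N$, so $S$ is a union of classes. Thus $\nu_S(N/p)=\abs{S}$,
contrary to Proposition \ref{basic}(d).
\end{proof}

\begin{rem}
These arguments do not settle Conjecture \ref{conj} for all $N$. For example,
the parameters $N=900$, $\abs{S}=\abs{T}=30$ satisfy the inequality of
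Proposition \ref{size} and are covered by neither theorem.
\end{rem}

\end{document}
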